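\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\fin}{\hfill$//$\medskip}

\title{Bessel potentials and the optimal logarithmic scale for higher-order Rellich inequalities in $L^p(\Omega)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p\geq2$ we show that every Bessel potential improves the $L^p$-Rellich inequality of any order on a Riemannian manifold, with a sharp constant independent of the potential. In particular, the logarithmic series of Barbatis holds at the smallest possible scale $D=\sup d$ and with no exceptional parameters. For each $p<2$ this statement is false. For all $p>1$ we prove the series inequality on the maximal range of weights, with an explicit bound of optimal order for $\log(D/\sup d)$. We also prove that the series is sharp for every smooth singular set, and in the Euclidean case we add a critical Sobolev term.

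\medskip
\noindent{\bf AMS Subject Classification:} 35A23 (26D10, 35J35, 58J05)\newline
{\bf Keywords:} Rellich inequality, best constants, Bessel potential, comparison principle
\end{abstract}

\section{Introduction}

In \cite{B} Barbatis added an infinite series of logarithmic terms to the higher-order Rellich inequalities of Davies and Hinz \cite{DH}. The series involves a length scale $D$, which has to be sufficiently large, and it is proved under some technical restrictions on the parameters. Our aim is to remove these restrictions and to find out how large $D$ really has to be.

Let $M$ be a connected Riemannian manifold of dimension $N\geq2$, $\Omega\subset M$ a domain, $K\subset M$ a non-empty closed set and $d(x)=\dist(x,K)$. The geometric assumption is that, for some $k\geq1$ and $R<\infty$,
\begin{equation}
\sup_\Omega d\leq R\qquad\mbox{and}\qquad d\Delta d-k+1\geq0\quad\mbox{in }\Omega\setminus K
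\label{C}
\end{equation}
in the sense of distributions. The second condition holds, for instance, if $K$ is an affine subspace of $\R^N$ of codimension $k$, or if $K$ is a point of a Cartan-Hadamard manifold and $k=N$.

Given an integer $m\geq1$, $p>1$ and $\gamma\in\R$, we put $\beta=(k-\gamma)/p$ and, for $1\leq l\leq m$,
\[
c_l=\begin{cases}\beta-l,&\mbox{$m-l$ even},\\ k-\beta+l-1,&\mbox{$m-l$ odd}.\end{cases}
\]
Let $\tilde\gamma=\gamma$ for even $m$ and $\tilde\gamma=\gamma+p$ for odd $m$. All the $c_l$ are positive precisely when
\begin{equation}
\gamma<k-mp\qquad\mbox{and, if $m\geq2$,}\qquad\tilde\gamma>k-kp.
\label{range}
\end{equation}
In this notation the constants $A(m,\gamma)$ and $B(m,\gamma)$ of \cite{B} are
\[
A=\prod_{l=1}^mc_l^p\;,\qquad B=\frac{p-1}{2p}\,A\sum_{l=1}^mc_l^{-2}.
\]
Let $X_1(t)=(1-\log t)^{-1}$ and $X_{i+1}=X_1\circ X_i$ on $(0,1]$, and write $\Delta^{m/2}$ for $\nabla\Delta^{(m-1)/2}$ if $m$ is odd. The inequality in question is
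\begin{equation}
\int_\Omega\frac{|\Delta^{m/2}u|^p}{d^\gamma}dx\geq A\int_\Omega\frac{|u|^p}{d^{\gamma+mp}}dx+B\sum_{i=1}^\infty\int_\Omega\frac{|u|^p}{d^{\gamma+mp}}X_1^2\ldots X_i^2\,dx
\label{series}
\end{equation}
for all $u\in C_c^\infty(\Omega\setminus K)$, where $X_j=X_j(d/D)$ and $D\geq R$. Theorem 1 of \cite{B} gives (\ref{series}) for $D$ larger than an unspecified $D_0$. It assumes (\ref{C}), $0\leq\gamma<k-mp$, and a hypothesis $(*)$ which excludes one value of $\gamma$ when $m\geq2$ and $p\leq(13+\sqrt{105})/4$. A footnote there indicates that some negative $\gamma$ can be allowed if $(*)$ is strengthened.

The Euclidean cases $m=1,2$ go back to \cite{BFT,BT}. The choice $D=\sup_\Omega d$ is known to be possible for $m=1$, $\gamma=0$, $2\leq p<k$ \cite{BFT}, and for $p=2$, $K=\{0\}\subset\R^N$ \cite{FT,TZ}. For $p=2$ and a Euclidean ball, Ghoussoub and Moradifam \cite{GM} replaced the logarithms by Bessel potentials $P$ subject to a condition on $P'/P$. Other remainders for $p\neq2$ can be found in \cite{GGM,MNSS} and, on manifolds, in \cite{N,FK}.

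We call a non-negative $P\in L^1_{\rm loc}(0,R)$ a {\em Bessel potential} if
\begin{equation}
\int_0^RPw^2\rho\,d\rho\leq\int_0^Rw'^2\rho\,d\rho\;,\qquad w\in C_c^\infty(0,R).
\label{bessel}
\end{equation}
This is the variational form of the definition in \cite{GM}. Our main result states that for $p\geq2$ all these potentials can be used, without any further condition.

\begin{theorem}
{\bf (improved Rellich inequality, $p\geq2$)} Let $p\geq2$ and $\gamma<k-mp$, and assume (\ref{C}). If $m\geq2$ assume that $\tilde\gamma\geq k-p-kp/2$, which is automatic for $\gamma\geq0$. Then for every Bessel potential $P$ and all $u\in C_c^\infty(\Omega\setminus K)$,
\begin{equation}
\int_\Omega\frac{|\Delta^{m/2}u|^p}{d^\gamma}dx\geq A\int_\Omega\frac{|u|^p}{d^{\gamma+mp}}dx+4B\int_\Omega P(d)\frac{|u|^p}{d^{\gamma+mp-2}}dx.
\label{main}
\end{equation}
In particular (\ref{series}) holds for every $D\geq\sup_\Omega d$.
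\label{t1}
\end{theorem}

Another admissible choice is $P=j_0^2/R^2$, where $j_0$ is the first zero of the Bessel function $J_0$. It gives a version of the inequality of Brezis and V\'azquez \cite{BV} for every $m$ and every $p\geq2$.

For the remaining parameters we define
\[
\Lambda=\sum_{l=1}^m\frac1{c_l}\quad\mbox{if }1<p<2,\qquad\qquad\Lambda=\sum_{m-l\ {\rm odd}}\frac1{c_l}\quad\mbox{if }p\geq2.
\]

\begin{theorem}
{\bf (improved Rellich inequality, $p>1$)} Assume (\ref{C}) and (\ref{range}). Then (\ref{series}) holds whenever $\log(D/R)\geq4+30\Lambda$.
\label{t2}
\end{theorem}

For $r\geq0$ we set
\[
I_r[u]=\int_\Omega\frac{|\Delta^{m/2}u|^p}{d^\gamma}dx-\int_\Omega\Big(A+B\sum_{i=1}^rX_1^2\ldots X_i^2\Big)\frac{|u|^p}{d^{\gamma+mp}}dx.
\]
When $K$ is a point, critical Sobolev lower bounds for $I_r$ were obtained in \cite{FT,GP} for $m=1$ and in \cite{TZ} for $m=p=2$. Our method gives them for all $m$, $p$ and $K$.

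\begin{theorem}
{\bf (Sobolev remainder)} Let $M=\R^N$, $mp<N$, $p<q\leq Np/(N-mp)$ and $r\geq0$. Assume (\ref{C}) and (\ref{range}), and let $D\geq R$ be any number for which (\ref{series}) holds. Then
\[
I_r[u]\geq c\Big(\int_\Omega d^{-N+\frac qp(N-\gamma-mp)}(X_1\ldots X_{r+1})^{1+\frac qp}|u|^qdx\Big)^{p/q}
\]
for all $u\in C_c^\infty(\Omega\setminus K)$, where $c>0$ depends only on $N,m,p,q,k,\gamma,r$.
\label{t3}
\end{theorem}

The sharpness of the terms of (\ref{series}) was proved in \cite{B} for affine $K\subset\R^N$, and in \cite{BT} for curved $K\subset\R^N$ when $m=2$, $\gamma=0$. The general case was left open in \cite{B}.

\begin{theorem}
{\bf (optimality of the constants)} Assume (\ref{range}), let $\sup_\Omega d\leq D<\infty$, and suppose that near some point of $K\cap\Omega$ the set $K$ is a smooth submanifold of $M$ of codimension $k$. If, for some $r\geq0$, $\theta\in\R$ and $C>0$,
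\[
I_r[u]\geq C\int_\Omega\frac{|u|^p}{d^{\gamma+mp}}X_1^2\ldots X_r^2X_{r+1}^\theta\,dx\;,\qquad u\in C_c^\infty(\Omega\setminus K),
\]
then $\theta\geq2$, and if $\theta=2$ then $C\leq B$. Moreover, if $k=N$ the exponent of $X_{r+1}$ in Theorem \ref{t3} cannot be lowered.
\label{t4}
\end{theorem}

Thus $4B$ is the largest constant for which (\ref{main}) holds for all Bessel potentials. Our last theorem concerns the hypotheses. By a {\em model ball} we mean $\Omega=\{|x|<R\}\subset\R^k$, $k\geq2$, with $K=\{0\}$ and the metric
\[
d\rho^2+\rho^2\Theta(\rho)^{2/(k-1)}g_{S^{k-1}},
\]
where $\Theta$ is smooth, non-decreasing and equal to $1$ near $0$. Here $d=\rho$ and $\Delta d=(k-1)/\rho+\Theta'/\Theta$, so (\ref{C}) holds. The Euclidean ball corresponds to $\Theta=1$.

\begin{theorem}
{\bf (optimality of the hypotheses)} Fix $m$ and $p>1$, and in {\rm (ii)--(iv)} also an integer $k\geq2$.
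\begin{itemize}
\item[\rm(i)] Let $0\leq P\in L^1_{\rm loc}(0,R)$ and $\gamma=0$. If (\ref{main}) holds on the Euclidean ball for infinitely many dimensions $k$, then $P$ is a Bessel potential.
\item[\rm(ii)] Let $p<2$. There is $c>0$ such that, for $\gamma$ satisfying (\ref{range}) and close enough to $k-mp$, inequality (\ref{series}) fails on the Euclidean ball unless $\log(D/R)\geq c/(k-\gamma-mp)$.
\item[\rm(iii)] There is $c>0$, independent of $\gamma$, such that if (\ref{range}) holds and (\ref{series}) is valid on all model balls, then $1+\log(D/R)\geq c\Lambda$.
\item[\rm(iv)] If (\ref{range}) fails, there is no $c>0$ for which $\int_\Omega d^{-\gamma}|\Delta^{m/2}u|^pdx\geq c\int_\Omega d^{-\gamma-mp}|u|^pdx$ holds on all model balls.
\end{itemize}
\label{t5}
\end{theorem}

Hence $(*)$ is never needed, and {\em one can take $D_0=\sup_\Omega d$ throughout Theorem 1 of \cite{B} if and only if $p\geq2$.} Outside the range of Theorem \ref{t1} we do not compute the least admissible $D$. We find the order of $1+\log(D/R)$, and Proposition \ref{conv} reduces the exact value to a one-dimensional problem.

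The proofs rest on a pointwise comparison principle for the $L^p$ norms of $u$ over the level sets of $d$. It plays the role that Talenti's principle has in \cite{FK}, but needs no isoperimetric inequality. Theorems \ref{t1} and \ref{t2} are proved in Section 2, Theorem \ref{t3} in Section 3, and Theorems \ref{t4} and \ref{t5} in Section 4.

\section{The Rellich inequality}

All functions are real-valued and $p'=p/(p-1)$. Integrals and norms with no domain indicated are taken over $(0,\infty)$.

For a continuous function or vector field $g$ with compact support in $\Omega\setminus K$ we set
\[
\cM g(\rho)=\Big(\rho^{1-k}\int_{\{d=\rho\}}|g|^p\,d{\cal H}^{N-1}\Big)^{1/p},\qquad0<\rho<R.
\]
Since $|\nabla d|=1$ a.e.\ outside $K$, the coarea formula gives
\begin{equation}
\int_\Omega W(d)|g|^pdx=\int_0^RW(\cM g)^p\rho^{k-1}d\rho\;,\qquad W\geq0.
\label{coarea}
\end{equation}
We also use the operators
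\[
HF(\rho)=\int_\rho^RF(t)\,dt\;,\qquad H^*F(\rho)=\rho^{1-k}\int_0^\rho F(t)t^{k-1}dt,
\]
which are adjoint to each other with respect to $\rho^{k-1}d\rho$. The next proof uses a Picone-type identity, as in the supersolution method for Rellich inequalities (see \cite{KY,SYZ}). The difference is that the supersolution is built from $u$ itself.

\begin{prop}
Assume (\ref{C}) and let $u\in C_c^\infty(\Omega\setminus K)$. Then, a.e.\ in $(0,R)$,
\[
\cM u\leq H\cM(\nabla u)\qquad\mbox{and}\qquad\cM u\leq HH^*\cM(\Delta u).
\]
\label{comp}
\end{prop}
{\em Proof.} In $\Omega\setminus K$ the function $d$ is subharmonic and nowhere locally constant, so $d<R$ there. By (\ref{C}),
\[
-\int_\Omega\nabla d\cdot\nabla\varphi\,dx\geq(k-1)\int_\Omega\frac\varphi d\,dx
\]
for all Lipschitz $\varphi\geq0$ with compact support in $\Omega\setminus K$. In integrals over $\Omega$, functions of $\rho$ are understood to be composed with $d$.

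Let $\phi_0\geq0$ be bounded and measurable on $(0,R)$. The function $y=H^*\phi_0\geq0$ is Lipschitz and $y'+(k-1)y/\rho=\phi_0$. Replacing $\varphi$ by $y\varphi$ we obtain
\begin{equation}
\int_\Omega\phi_0\varphi\,dx\leq-\int_\Omega(H^*\phi_0)\nabla d\cdot\nabla\varphi\,dx=\int_\Omega\nabla(HH^*\phi_0)\cdot\nabla\varphi\,dx.
\label{super}
\end{equation}
Let $(G,g)$ be either $(H,\nabla u)$ or $(HH^*,\Delta u)$. Let $\alpha_0$ be a bounded measurable function on $(0,R)$ with a positive lower bound, and put $\alpha=G\alpha_0$, $\phi=G^*\phi_0$ and $z=u/\alpha$. We claim that
\begin{equation}
\int_\Omega\phi_0\alpha|z|^pdx\leq\int_\Omega\phi\big(p|z|^{p-1}|g|-(p-1)\alpha_0|z|^p\big)dx.
\label{picone}
\end{equation}
For $G=H$ this is the first inequality of (\ref{super}) with $\varphi=\alpha|z|^p$, because
\[
\nabla\varphi=p|z|^{p-2}z\nabla u+(p-1)\alpha_0|z|^p\nabla d.
\]
For $G=HH^*$, let $j(z)=(z^2+\delta^2)^{p/2}-\delta^p$ and $\tilde\jmath(z)=zj'(z)-j(z)$. Both functions are smooth, non-negative and vanish at $0$, and $j''\geq0$. Direct differentiation gives
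\[
\nabla\phi\cdot\nabla(\alpha j(z))+\nabla\alpha\cdot\nabla(\phi\tilde\jmath(z))=\nabla u\cdot\nabla(\phi j'(z))-\alpha\phi j''(z)|\nabla z|^2.
\]
We integrate and apply (\ref{super}) to both $\phi_0$ and $\alpha_0$, obtaining
\[
\int_\Omega\big(\phi_0\alpha j(z)+\alpha_0\phi\tilde\jmath(z)\big)dx\leq-\int_\Omega\phi j'(z)\Delta u\,dx.
\]
Letting $\delta\to0$ proves (\ref{picone}).

By Young's inequality the bracket in (\ref{picone}) is at most $\alpha_0^{1-p}|g|^p$. Hence, with $F=\cM g$,
\[
\int_0^R\phi_0\alpha^{1-p}(\cM u)^p\rho^{k-1}d\rho\leq\int_0^R\phi\,\alpha_0^{1-p}F^p\rho^{k-1}d\rho.
\]
We choose $\alpha_0=\min\{F,n\}+\epsilon$, so that $\alpha\leq\alpha_\epsilon:=G(F+\epsilon)$. Letting $n\to\infty$ we find by dominated convergence
\[
\int_0^R\phi_0\alpha_\epsilon^{1-p}(\cM u)^p\rho^{k-1}d\rho\leq\int_0^R\phi F\rho^{k-1}d\rho\leq\int_0^R\phi_0\alpha_\epsilon\rho^{k-1}d\rho.
\]
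As $\phi_0$ is arbitrary, $\cM u\leq\alpha_\epsilon$ a.e. It remains to let $\epsilon\to0$. \fin

Iterating, we get $\cM u\leq HH^*H\cdots\cM(\Delta^{m/2}u)$, with $m$ alternating factors. We now assume (\ref{range}) and pass to the variable $s=\log(R/\rho)\in(0,\infty)$. Let
\[
f(s)=\rho^\beta\cM(\Delta^{m/2}u)(\rho)\;,\qquad U(s)=\rho^{\beta-m}\cM u(\rho).
\]
For any function $W\geq0$ of $s=\log(R/d)$, (\ref{coarea}) gives
\begin{equation}
\int_\Omega W\frac{|\Delta^{m/2}u|^p}{d^\gamma}dx=\int Wf^pds\;,\qquad\int_\Omega W\frac{|u|^p}{d^{\gamma+mp}}dx=\int WU^pds.
\label{push}
\end{equation}
For $c>0$ we define
\[
E_c^+g(s)=c\int_0^se^{-c(s-t)}g(t)\,dt\;,\qquad E_c^-g(s)=c\int_s^\infty e^{-c(t-s)}g(t)\,dt.
\]
These are positive contractions of $L^p(0,\infty)$. The function $v=E_c^\pm g$ lies in $W^{1,p}(0,\infty)$ and solves $v\pm v'/c=g$, with $v(0)=0$ for the upper sign. A change of variables shows that
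\[
H(\rho^{-c-1}g)=c^{-1}\rho^{-c}E_c^+g\;,\qquad H^*(\rho^{c-k}g)=c^{-1}\rho^{c-k+1}E_c^-g.
\]
Therefore
\begin{equation}
A^{1/p}U\leq Tf,\qquad T=S_m\cdots S_1,\qquad S_l=\begin{cases}E^+_{c_l},&\mbox{$m-l$ even},\\E^-_{c_l},&\mbox{$m-l$ odd}.\end{cases}
\label{T}
\end{equation}

Next we record some properties of the iterated logarithms. For $0\leq r<\infty$ let
\[
Y_r(s)=(X_1\ldots X_r)(e^{-s}),\quad\tau_r(s)=\frac1{X_{r+1}(e^{-s})},\quad\eta_r=\sum_{i=1}^rY_i,\quad\zeta_r=\sum_{i=1}^rY_i^2,
\]
with $Y_0=1$. Induction gives (cf.\ \cite{BFT})
\begin{equation}
\tau_r'=Y_r\;,\qquad Y_r'=-\eta_rY_r\;,\qquad-2\eta_r'=\eta_r^2+\zeta_r.
\label{diff}
\end{equation}
For $r\geq1$ it follows that $(1/\eta_r)'\geq1/2$ and $-\zeta_r'=2\sum_{i\leq r}Y_i^2\eta_i\leq2Y_1\eta_r^2$. Since $Y_1=1/(1+s)$,
\begin{equation}
\eta_r\leq\frac2s\;,\qquad\frac2{(1+s)^3}\leq-\zeta_r'\leq\frac8{s^3}\qquad(r\geq1).
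\label{bounds}
\end{equation}
Also, (\ref{diff}) and an integration by parts give, for $w\in C_c^1(0,\infty)$,
\begin{equation}
\int\Big(w'^2-\frac14\zeta_rw^2\Big)ds=\int Y_r^{-1}\big((Y_r^{1/2}w)'\big)^2ds.
\label{gs}
\end{equation}

To prove Theorem \ref{t1} we do not carry a weight through the iteration. We carry instead a functional which dominates all Bessel potentials at once. Let $\cD$ be the space of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $w'\in L^2$. For $v\geq0$ we set
\[
\Cp(v)=\inf\big\{\|w'\|_2^2\;:\;w\in\cD,\ w\geq v^{p/2}\mbox{ a.e.}\big\}\in[0,\infty].
\]

\begin{lemma}
Let $p\geq2$, $0<a\leq b$ and $0\leq f\in L^p(0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $v=E_a^+f$, then $\|f\|_p^p-\|v\|_p^p\geq\frac2{p'}a^{-2}\,\Cp(v)$.
\item[\rm(ii)] If $v=E_a^+E_b^-f$, then $\|f\|_p^p-\|v\|_p^p\geq\frac2{p'}(a^{-2}+b^{-2})\,\Cp(v)$.
\item[\rm(iii)] $\Cp(E_a^+E_b^-f)\leq\Cp(f)$.
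\end{itemize}
\label{key}
\end{lemma}
{\em Proof.} In (i) and (ii) let $v'_+=\max\{v',0\}$ and
\[
J=\frac{p(p-1)}2\int v^{p-2}(v'_+)^2ds.
\]
Since $v(0)=0$, the function $w(s)=\frac p2\int_0^sv^{p/2-1}v'_+dt$ majorizes $v^{p/2}$. Hence $J\geq\frac2{p'}\Cp(v)$. Put $y=f-v$. Using convexity where $y\leq0$, and Taylor's theorem with $p\geq2$ where $y>0$, we have
\begin{equation}
f^p\geq v^p+pv^{p-1}y+\frac{p(p-1)}2v^{p-2}y_+^2.
\label{taylor}
\end{equation}

(i) Here $y=v'/a$ and $\int v^{p-1}v'ds=0$, so (\ref{taylor}) gives $\|f\|_p^p-\|v\|_p^p\geq a^{-2}J$.

(ii) We may assume that $f\neq0$. Then $v>0$ on $(0,\infty)$ and $v\in W^{2,p}(0,\infty)$, so $v$ and $v'$ vanish at infinity. We have
\[
y=\mu v'-\nu v''\;,\qquad\mu=\frac1a-\frac1b\geq0\;,\quad\nu=\frac1{ab}.
\]
An integration by parts gives
\[
p\int v^{p-1}y\,ds=p(p-1)\nu\int v^{p-2}v'^2ds\geq2\nu J.
\]
For every $\xi\geq0$ we have $y_+^2\geq2\xi y-\xi^2$. The choice $\xi=\mu v'_+$ yields
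\[
y_+^2\geq\mu^2(v'_+)^2-\mu\nu\big((v'_+)^2\big)'.
\]
Moreover $v^{p-2}\big((v'_+)^2\big)'\leq\big(v^{p-2}(v'_+)^2\big)'$, the difference being $(p-2)v^{p-3}(v'_+)^3$. The left-hand side is integrable by H\"older's inequality, and the integral of the right-hand side over any $(\epsilon,\infty)$ is non-positive. So the last term of (\ref{taylor}) contributes at least $\mu^2J$. Since $\mu^2+2\nu=a^{-2}+b^{-2}$, (ii) follows.

(iii) Let $w\in\cD$, $w\geq f^{p/2}$, and put $g=E_b^-w$, $W=E_a^+g$. These are well defined since $w=O(\sqrt s)$. The kernels have mass at most one and $p/2\geq1$, so Jensen's inequality gives $W\geq(E_a^+E_b^-f)^{p/2}$. As $W(0)=0$, it suffices to show that $\|W'\|_2\leq\|w'\|_2$.

The function $h=g'=E_b^-(w')$ lies in $W^{1,2}$ and $h-h'/b=w'$. The function $z=W'$ solves $z+z'/a=h$, so it also lies in $W^{1,2}$. The conditions $w(0)=W(0)=0$ give $z(0)=ag(0)=ah(0)/b$. Expanding the squares we conclude that
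\[
\|w'\|_2^2\geq\|h\|_2^2+\frac{h(0)^2}b\geq\|z\|_2^2-\frac{z(0)^2}a+\frac{h(0)^2}b=\|z\|_2^2+\frac{b-a}{b^2}h(0)^2,
\]
as required. \fin

{\em Note.} The use of $v^{p/2}$ together with a one-sided Taylor inequality, as in (i), is familiar from first-order inequalities; cf.\ \cite{GGM}. Parts (ii) and (iii) allow us to reach higher orders with no loss.

\medskip
{\bf Proof of Theorem \ref{t1}} If $m-l$ is odd, then $c_l-c_{l+1}=k-2\beta+2l$. The assumption on $\tilde\gamma$ says that this is non-negative for the smallest such $l$, and hence for all of them. Also $c_{l+1}\geq c_m>0$. Thus (\ref{range}) holds, and $T$ is a composition of blocks $E_a^+E_b^-$ with $0<a\leq b$, preceded by $E^+_{c_1}$ when $m$ is odd.

We apply (i) or (ii) of Lemma \ref{key} at each step. By (iii), the value of $\Cp$ at the output of each step is at least $\Cp(Tf)$. Adding up,
\begin{equation}
\|f\|_p^p-\|Tf\|_p^p\geq\frac2{p'}\sum_{l=1}^mc_l^{-2}\,\Cp(Tf)=\frac{4B}A\Cp(Tf).
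\label{cap}
\end{equation}
Let $V(s)=\rho^2P(\rho)$. Condition (\ref{bessel}) reads $\int Vw^2ds\leq\|w'\|_2^2$ for $w\in C_c^\infty(0,\infty)$. The derivatives of such functions are dense in $L^2(0,\infty)$, so by Fatou's lemma the inequality extends to $\cD$. Hence $\int V(Tf)^pds\leq\Cp(Tf)$, and (\ref{main}) follows from (\ref{cap}), (\ref{T}) and (\ref{push}).

By (\ref{gs}) we may take $V=\zeta_r/4$. Letting $r\to\infty$ gives (\ref{series}) with $D=R$, and $R$ may be any number not smaller than $\sup_\Omega d$. \fin

For general $p$ we treat the factors $S_l$ one at a time by the vector field method of \cite{BFT,BT}. The third-order error terms, which are responsible for $(*)$ in \cite{B}, are absorbed by translating the argument of $\zeta_r$.

\begin{lemma}
Let $c>0$, $\epsilon=1/c$, $\lambda\geq0$, $r\geq0$ and $\delta\geq4+20\epsilon$, and write $x=s+\delta$. If $0\leq f\in L^p(0,\infty)$ and $v=E_c^\pm f$, then
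\[
\int\big(1+\lambda\zeta_r(x)\big)f^pds\geq\int\Big(1+\Big(\lambda+\frac{\epsilon^2}{2p'}\Big)\zeta_r(x+10\epsilon)\Big)v^pds.
\]
For $p\geq2$ and the upper sign, this holds for all $\delta>0$ and with $\zeta_r(x)$ in place of $\zeta_r(x+10\epsilon)$.
\label{step}
\end{lemma}
{\em Proof.} Let $h$ be a Lipschitz function of $s$ with $0\leq h\leq1/x$, and let $\phi=1\pm2\epsilon h/p'>0$. By Young's inequality,
\begin{equation}
f^p\geq p\phi v^{p-1}f-(p-1)\phi^{p'}v^p.
\label{young}
\end{equation}
We insert $f=v\pm\epsilon v'$ on the right and integrate by parts. The boundary term $\mp\epsilon\phi(0)v(0)^p$ is non-negative for both signs, so
\[
\int f^pds\geq\int\Big(p\phi-(p-1)\phi^{p'}-\frac{2\epsilon^2}{p'}h'\Big)v^pds.
\]
By Taylor's theorem, $p\phi-(p-1)\phi^{p'}=1-\frac{2\epsilon^2}{p'}h^2\xi^{p'-2}$ for some $\xi$ between $1$ and $\phi$. If $\xi\geq1$ then $\xi^{p'-2}\leq\xi^{p'}\leq e^{2\epsilon h}$, and if $\xi\leq1$ then $\xi^{p'-2}\leq\xi^{-1}$. Since $\epsilon h\leq1/20$, in both cases
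\[
\xi^{p'-2}\leq(1-2\epsilon h)^{-1}\leq1+\frac52\epsilon h.
\]
Therefore
\begin{equation}
\int f^pds\geq\int\Big\{1+\frac{2\epsilon^2}{p'}\Big(-h'-h^2-\frac{5\epsilon}{2x^3}\Big)\Big\}v^pds.
\label{ric}
\end{equation}

For $r=0$ the lemma is just the contraction property, so let $r\geq1$. By (\ref{bounds}), convexity and the inequality $1+5\epsilon\leq x/4$,
\begin{equation}
\zeta_r(x)-\zeta_r(x+10\epsilon)\geq\frac{20\epsilon}{(1+x+5\epsilon)^3}\geq\frac{10\epsilon}{x^3}.
\label{shift}
\end{equation}
We take $h=\eta_r(x)/2$, for which $-h'-h^2=\zeta_r(x)/4$. Then (\ref{ric}) and (\ref{shift}) give the case $\lambda=0$.

Next we multiply the convexity inequality $f^p\geq v^p\pm\epsilon(v^p)'$ by $\zeta_r(x)$ and integrate by parts. The boundary term is again non-negative, so (\ref{bounds}) and (\ref{shift}) give
\[
\int\zeta_r(x)f^pds\geq\int\big(\zeta_r(x)\mp\epsilon\zeta_r'(x)\big)v^pds\geq\int\zeta_r(x+10\epsilon)v^pds.
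\]
Adding $\lambda$ times this inequality proves the first statement. For $p\geq2$ and the upper sign we have $\xi^{p'-2}\leq1$ and $-\epsilon\zeta_r'\geq0$, so there are no error terms and no restriction on $\delta$ is needed. \fin

{\bf Proof of Theorem \ref{t2}} We apply Lemma \ref{step} successively to $S_1,\ldots,S_m$, starting with $\lambda=0$ and $\delta=4+20\Lambda$. The translations add up to $10\Lambda$, and the increments of $\lambda$ add up to $B/A$. Hence
\[
\int f^pds\geq\int\Big(1+\frac BA\zeta_r(s+4+30\Lambda)\Big)(Tf)^pds.
\]
The $r$th partial sum of the weights in (\ref{series}) is $\zeta_r(s+\log(D/R))$, and $\zeta_r$ is decreasing. The theorem follows from (\ref{T}) and (\ref{push}) on letting $r\to\infty$. \fin

\section{The Sobolev remainder}

In this section $C$, $c$, $c'$ denote positive constants depending only on $N,m,p,q,k,\gamma,r$. We put $Q=q/p$, $Q'=Q/(Q-1)$, $y_n=Y_{r+1}(n)^{1+1/Q}$ and
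\[
[g]=\bigg(\sum_{n=0}^\infty\Big(y_n\int_n^{n+1}g^pds\Big)^Q\bigg)^{1/Q},\qquad g\geq0.
\]
Since $\eta_{r+1}\leq(r+1)/(1+s)$, it follows from (\ref{diff}) that
\begin{equation}
Y_{r+1}(s)\leq(1+|s-t|)^{r+1}Y_{r+1}(t)\;,\qquad s,t\geq0.
\label{slow}
\end{equation}

{\bf Proof of Theorem \ref{t3}} {\em Step 1: $[f]\leq CI_r[u]$.} Let $b_n\geq0$ satisfy $\sum b_n^{Q'}\leq1$, and let $\omega=b_ny_n$ on $[n,n+1)$, so that $0\leq\omega\leq1$. Put $\epsilon=1/c_1$. Fix $\delta\geq4+20\sum_lc_l^{-1}$ so large that
\[
\frac{5\epsilon}{2x^3}\leq\frac1{10}Y_{r+1}^2(x)\;,\qquad x\geq\delta.
\]
In the construction of $h$ below, $Y_i,\tau_r,\eta_i,\zeta_r$ are evaluated at the translated point $x=s+\delta$. By H\"older's inequality, (\ref{slow}) and (\ref{diff}),
\[
\int_s^\infty\frac\omega{Y_r}\leq C\Big(\int_s^\infty Y_r\tau_r^{-Q-1}\Big)^{1/Q}\leq\frac C{\tau_r}.
\]
As in Hille's non-oscillation test \cite{H}, we define
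\[
\sigma=\frac1{4\tau_r}+c\int_s^\infty\frac\omega{Y_r}\;,\qquad h=\frac{\eta_r}2+Y_r\sigma,
\]
with $c$ so small that $\sigma\leq3/(8\tau_r)$. Then $0\leq h\leq\eta_{r+1}/2\leq1/x$, and
\[
-h'-h^2=\frac{\zeta_r}4-Y_r\sigma'-Y_r^2\sigma^2\geq\frac{\zeta_r}4+c\omega+\frac7{64}Y_{r+1}^2\geq\frac{\zeta_r}4+c\omega+\frac{5\epsilon}{2x^3}.
\]
We repeat the proof of (\ref{ric}) for $v=S_1f$ with this $h$, replacing (\ref{young}) by
\[
(1-c'\omega)f^p\geq p\phi v^{p-1}f-(p-1)(1-c'\omega)^{-\frac1{p-1}}\phi^{p'}v^p,
\]
where $c'\leq1/2$. The new factor costs at most $Cc'\omega v^p$, which for small $c'$ is covered by the term $c\omega$. Thus
\[
\int(1-c'\omega)f^pds\geq\int\Big(1+\frac{\epsilon^2}{2p'}\zeta_r(s+\delta)\Big)(S_1f)^pds.
\]
We apply Lemma \ref{step} to the remaining factors and use (\ref{T}). With $\kappa=\delta+10\Lambda$ we obtain
\[
c'\int\omega f^pds\leq I:=\int f^pds-\int\big(A+B\zeta_r(s+\kappa)\big)U^pds.
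\]
Taking the supremum over $(b_n)$ gives $[f]\leq CI$.

Let $\kappa_D=\log(D/R)$. If $\kappa_D\geq\kappa$, then $I\leq I_r[u]$. If $0\leq\kappa_D<\kappa$, then
\[
\zeta_r(s+\kappa_D)-\zeta_r(s+\kappa)\leq C(1+s)^{-3}\leq CY_{r+1}^2(s+\kappa_D).
\]
Since $B\int Y_{r+1}^2(s+\kappa_D)U^pds\leq I_r[u]$ by (\ref{series}), we again get $I\leq CI_r[u]$.

{\em Step 2: $[U]\leq C[f]$.} From the form of the kernels,
\[
\|S_lg\|_{L^p(n,n+1)}\leq C\sum_{j\geq0}e^{-c_l|n-j|}\|g\|_{L^p(j,j+1)}.
\]
We multiply by $y_n^{1/p}$ and use (\ref{slow}) and Young's convolution inequality in $\ell^q$. This gives $[S_lg]\leq C[g]$, and the claim follows from (\ref{T}).

{\em Step 3.} We extend $u$ by zero to $\R^N$, and $f,U$ by zero to $s<0$. We take a Whitney covering of $\R^N\setminus K$ by balls $\cB$ with centre $x_\cB$ and radius $d(x_\cB)/4$, whose doubles $2\cB$ have overlap bounded in terms of $N$. The interior $L^p$ estimate for the elliptic operator $\Delta^{m/2}$ and the embedding $W^{m,p}\subset L^q$ give, after scaling,
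\[
\Big(\int_\cB d^{\,a}|u|^qdx\Big)^{p/q}\leq C\int_{2\cB}\Big(\frac{|\Delta^{m/2}u|^p}{d^\gamma}+\frac{|u|^p}{d^{\gamma+mp}}\Big)dx,
\]
where $a=-N+Q(N-\gamma-mp)$. Let $\Sigma_n=\{n\leq\log(R/d)<n+1\}$. If $\cB$ meets $\Sigma_n$, then $n-1<\log(R/d)<n+2$ on $2\cB$. Summing over these balls and using $p/q<1$ we get
\[
\Big(\int_{\Sigma_n}d^{\,a}|u|^qdx\Big)^{1/Q}\leq C\int_{n-1}^{n+2}(f^p+U^p)\,ds.
\]
On $\Sigma_n$ we have $(X_1\ldots X_{r+1})^{1+Q}\leq y_n^Q$. We multiply by $y_n$, take the $\ell^Q$ norm and use (\ref{slow}) once more. This bounds the Sobolev term by $C([f]+[U])\leq CI_r[u]$. \fin

\section{Optimality of the constants and of the hypotheses}

Let $\Delta_k=\partial_\rho^2+(k-1)\rho^{-1}\partial_\rho$, and let $\Delta_k^{m/2}=\partial_\rho\Delta_k^{(m-1)/2}$ for odd $m$. If $s=\log(R/\rho)$ or $s=\log(D/\rho)$, successive differentiation gives, for every $\gamma$,
\begin{equation}
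\big|\Delta_k^{m/2}\big(\rho^{m-\beta}v(s)\big)\big|=\rho^{-\beta}\Big|\prod_{l=1}^m\big(c_l+(-1)^{m-l}\partial_s\big)v\Big|.
\label{radial}
\end{equation}
Under (\ref{range}) the product equals $A^{1/p}L$, where $L=1+\sum_{j=1}^me_j\partial_s^j$ and
\[
e_1^2-2e_2=\sum_{l=1}^mc_l^{-2}
\]
(with $e_2=0$ if $m=1$).

\begin{lemma}
Let $v=\psi g^{3m}$, where $\psi>0$ is smooth, $g\in C_c^\infty(0,\infty)$ and $0\leq g\leq C_0$. Suppose that $|e_jv^{(j)}|\leq C_0\psi g^{2m}\vartheta^j$ for $1\leq j\leq m$ and some function $0<\vartheta\leq1$. Then, with $w=v^{p/2}$,
\[
\int|Lv|^pds=\int v^pds+\frac{4B}A\int w'^2ds+O\Big(\int_{\{g>0\}}\psi^p\vartheta^3ds\Big),
\]
where the implied constant depends only on $m,p,C_0$.
\label{exp}
\end{lemma}
{\em Proof.} Let $y=Lv-v=O(\psi g^{2m}\vartheta)$. Where $g>0$, the difference between $|v+y|^p$ and its second-order Taylor polynomial in $y$ is $O(v^{p-3}|y|^3)$ if $p\leq3$, and $O(v^{p-3}|y|^3+|y|^p)$ if $p>3$. Hence
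\[
|Lv|^p=v^p+pv^{p-1}(e_1v'+e_2v'')+\frac{p(p-1)}2e_1^2v^{p-2}v'^2+O(\psi^p\vartheta^3),
\]
since all the powers of $g$ occurring in the error are positive. After an integration by parts the two middle terms give $\frac{p(p-1)}2(e_1^2-2e_2)\int v^{p-2}v'^2ds$, which equals $\frac{4B}A\int w'^2ds$. \fin

{\em Note.} For any $w\in C_c^\infty(0,\infty)$, the function $|w|$ is a limit in $W^{1,2}$ of functions $g^{3mp/2}$, with $g\geq0$ smooth and supported in the support of $w$. Indeed, take $g=|w|^{2/(3mp)}\chi(n|w|)$ with $n\to\infty$, where $\chi\geq0$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$.

\medskip
{\bf Proof of Theorem \ref{t4}} We use Fermi coordinates $(\xi,y)\in\R^k\times\R^{N-k}$ near the given point. There $d=\rho=|\xi|$, $\nabla d=\partial_\rho$, and the volume element is $J\,d\xi\,dy$ with $J>0$ smooth. Hence $\Delta d=(k-1)/\rho+\partial_\rho\log J$.

Let ${\cal S}$ be the class of functions of $(\rho,\xi/\rho,y)$ that are smooth up to $\rho=0$. It is preserved by $\partial_\rho$, $\rho\partial_{\xi_i}$ and $\partial_{y_i}$, and therefore by $\rho^2\Delta$. So for $a\in{\cal S}$ and $F=F(\rho)$ we have $\Delta(aF)=\sum_{j\leq2}a_j\rho^{j-2}F^{(j)}$, with $a_j\in{\cal S}$ independent of $F$. Fix a non-zero smooth function $\chi(y)\geq0$ of small support ($\chi=1$ if $k=N$). Then
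\[
\Delta(\chi F)=\chi\Delta_kF+\chi F'\partial_\rho\log J+F\Delta\chi.
\]
By induction, $\Delta^n(\chi F)=\chi\Delta_k^nF+\sum_{j\leq2n}a_j\rho^{1+j-2n}F^{(j)}$ with $a_j\in{\cal S}$. Taking one more gradient if $m$ is odd, we obtain
\begin{equation}
|\Delta^{m/2}(\chi F)|=\chi|\Delta_k^{m/2}F|+O\Big(\sum_{j\leq m}\rho^{1+j-m}|F^{(j)}|\Big).
\label{fermi}
\end{equation}

Now let $s=\log(D/\rho)$. Fix a non-zero $g\in C_c^\infty(0,\infty)$ with $g\geq0$, and put $z=g^{3mp/2}$. For large $\lambda$ we consider
\[
u=\chi(y)\rho^{m-\beta}v(s)\;,\qquad v=Y_r^{-1/p}g(\tau_r/\lambda)^{3m}.
\]
On the support of $v$ the ratio $\tau_r/\lambda$ lies in a fixed compact subset of $(0,\infty)$. So $s\to\infty$ uniformly there as $\lambda\to\infty$, and $u\in C_c^\infty(\Omega\setminus K)$.

By (\ref{diff}) we have $|Y_i^{(j)}|\leq CY_is^{-j}$, whence $|v^{(j)}|\leq CY_r^{-1/p}g(\tau_r/\lambda)^{2m}s^{-j}$ for $j\leq m$. Thus Lemma \ref{exp} applies with $\psi=Y_r^{-1/p}$ and $\vartheta=1/s$. Since $s^{-3}=o(Y_{r+1}^2)$, its error term is
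\[
o\Big(\int_{{\rm supp}\,v}Y_r\tau_r^{-2}ds\Big)=o(1/\lambda).
\]
The errors coming from (\ref{fermi}), and from replacing $J$ by its value at $\rho=0$, are $O(\int_{{\rm supp}\,v}e^{-s}Y_r^{-1}ds)$, which is also $o(1/\lambda)$. Using (\ref{radial}), (\ref{gs}) and the substitution $t=\tau_r/\lambda$, we find a constant $c_\chi>0$ such that
\begin{align*}
I_r[u]&=(c_\chi+o(1))\,4B\lambda^{-1}\int z'^2dt,\\
\int_\Omega\frac{|u|^p}{d^{\gamma+mp}}X_1^2\ldots X_r^2X_{r+1}^\theta\,dx&=(c_\chi+o(1))\,\lambda^{1-\theta}\int z^2t^{-\theta}dt.
\end{align*}
Letting $\lambda\to\infty$ shows that $\theta\geq2$. If $\theta=2$, it gives $C\leq4B\int z'^2dt/\int z^2t^{-2}dt$. By the Note above and the sharpness of the constant $1/4$ in the one-dimensional Hardy inequality, $C\leq B$.

Finally let $k=N$, and give $X_{r+1}$ the exponent $\theta$ in Theorem \ref{t3}. For the same $u$ the Sobolev term is a positive multiple of $\lambda^{(1-\theta)p/q}$. Comparison with $I_r[u]=O(1/\lambda)$ gives $\theta\geq1+q/p$. \fin

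We next show that nothing is lost in the reduction (\ref{T}).

\begin{prop}
Let $k\geq2$ be an integer, assume (\ref{range}), and let $W\geq0$ be measurable on $(0,\infty)$. Consider the inequality
\begin{equation}
\int_\Omega\frac{|\Delta^{m/2}u|^p}{d^\gamma}dx\geq A\int_\Omega W\Big(\log\frac Rd\Big)\frac{|u|^p}{d^{\gamma+mp}}dx\;,\qquad u\in C_c^\infty(\Omega\setminus K).
\label{W}
\end{equation}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] (\ref{W}) holds whenever (\ref{C}) does;
\item[\rm(b)] (\ref{W}) holds on all model balls;
\item[\rm(c)] $\int W(Tf)^pds\leq\int f^pds$ for all $0\leq f\in L^p(0,\infty)$.
\end{itemize}
\label{conv}
\end{prop}
{\em Proof.} In view of (\ref{T}) we need only show that (b) implies (c). Let $0<\rho_1<\rho_2<R$ and $0\leq F\in C_c^\infty(0,\rho_1)$. Choose $\Theta$ equal to $1$ on $(0,\rho_1]$ and to $n$ on $[\rho_2,\infty)$. Put $H_n^*g=\Theta^{-1}H^*(\Theta g)$ and
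\[
u_n=HH_n^*H\cdots F\qquad\mbox{($m$ alternating factors)}.
\]
On this model ball $|\Delta^{m/2}u_n|=F$.

As $\Theta$ is non-decreasing, $0\leq g\leq1/\Theta$ implies that $Hg$ and $H_n^*g$ are at most $R/\Theta$. So $u_n$ and all the intermediate functions are bounded by $C/\Theta$, with $C$ independent of $n$. On intervals where $\Theta$ is constant we have $(Hg)'=-g$ and $(H_n^*g)'=g-(k-1)H_n^*g/\rho$. Hence, for $j\leq m$, $u_n^{(j)}=O(1/n)$ on $[\rho_2,R]$ and $u_n^{(j)}=O(\rho^{-j})$ near $0$.

We cut off $u_n$ in $(\rho_2,R)$ and in $(\epsilon,2\epsilon)$. This changes the left-hand side of (\ref{W}) by $O(n^{1-p})+O(\epsilon^{k-\gamma-mp})$. On $(0,\rho_1)$ we have $u_n\geq H_1H^*H_1\cdots F$, where $H_1$ is defined like $H$ with $\rho_1$ in place of $R$. We apply (\ref{W}) and let $n\to\infty$, $\epsilon\to0$ and $\rho_1\to R$, in this order. By monotone convergence we obtain (c) for $f=\rho^\beta F$. General $f$ follow by density and Fatou's lemma. \fin

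{\bf Proof of Theorem \ref{t5}} We write $s=\log(R/\rho)$ and $\kappa=\log(D/R)$. In (i) and (ii) we test with $u=\rho^{m-\beta}v(s)$ and use (\ref{radial}).

(i) Let $V(s)=\rho^2P(\rho)$ and $v=g^{3m}$, with $0\leq g\in C_c^\infty(0,\infty)$ fixed. As $k\to\infty$ all the $c_l$ are comparable to $k$. So $e_j=O(k^{-j})$ and $B/A$ is comparable to $k^{-2}$. By (\ref{main}) and Lemma \ref{exp} with $\psi=1$ and $\vartheta=1/k$,
\[
\int Vw^2ds\leq\int w'^2ds+O(1/k)\;,\qquad w=g^{3mp/2}.
\]
We let $k\to\infty$. The Note and Fatou's lemma then give (\ref{bessel}).

(ii) Otherwise (\ref{series}) holds along a sequence of pairs $(\gamma,\kappa)$ with $c_m\to0$ and $c_m\kappa\to0$. The other $c_l$ stay away from zero, so $c_m^2B/A\to1/(2p')$. We take $v(s)=g(c_ms)$ with $g\in C_c^\infty(0,\infty)$, and keep only the term $i=1$ on the right of (\ref{series}). In the limit,
\[
\int|g+g'|^pdt\geq\frac1{2p'}\int\frac{|g|^p}{t^2}dt.
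\]
Now replace $g(t)$ by $g(t/\lambda)$ and let $\lambda\to0$. The left-hand side is $O(\lambda^{1-p})$, while the right-hand side is a positive multiple of $\lambda^{-1}$. This is impossible for $p<2$.

(iii) Otherwise there is a sequence of admissible pairs $(\gamma,\kappa)$ with $(1+\kappa)/\Lambda\to0$, and in particular $\Lambda\to\infty$. After passing to a subsequence, $\gamma$ tends to an endpoint of the range (\ref{range}). Then exactly one of the $c_l$ tends to zero, and it occurs in $\Lambda$; the others stay away from zero. Calling it $b$, we have $b\Lambda\to1$ and so $b(1+\kappa)\to0$.

If $b=c_m$, then $p<2$ and (ii) is contradicted. So the corresponding factor of $T$ is $E_b^-$. We apply (c) of Proposition \ref{conv} with $W=\frac BA(1+\kappa+s)^{-2}$ and $f={\bf1}_{(0,1/b)}$. For $0\leq t_1<t_2$ we have
\[
E_c^+{\bf1}_{(t_1,t_2)}\geq(1-e^{-c}){\bf1}_{(t_1+1,t_2)}\;,\qquad E_c^-{\bf1}_{(t_1,t_2)}\geq(1-e^{-c}){\bf1}_{(t_1,t_2-1)},
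\]
and also $E_b^-{\bf1}_{(t_1,1/b)}\geq(1-e^{-1/2}){\bf1}_{(t_1,1/(2b))}$. The factor $E_b^-$ is the first one with a minus sign. Hence $Tf\geq c>0$ on $(m,1/(2b)-m)$, and this interval eventually contains $(m,m+1+\kappa)$. It follows that
\[
\frac1b=\int f^pds\geq\frac{c'}{b^2(1+\kappa)},
\]
which contradicts $b(1+\kappa)\to0$.

(iv) Each $c_l$ is an increasing affine function of $k$. If (\ref{range}) fails, then one of them vanishes when $k$ is replaced by a suitable real $k'\geq k$. Let $v(s)=g(s/\lambda)$ with $0\neq g\in C_c^\infty(0,\infty)$, and let $u=\rho^{m-(k'-\gamma)/p}v$. Choose $\Theta$ proportional to $\rho^{k'-k}$ near the support of $u$, so that the radial Laplacian there is $\Delta_{k'}$. With $k'$ in place of $k$, the operator on the right of (\ref{radial}) has no zero-order term. Hence the quotient of the two integrals is $O(\lambda^{-p})$ as $\lambda\to\infty$. \fin

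\begin{thebibliography}{MNSS}

\bibitem[B]{B} Barbatis G. Best constants for higher-order Rellich inequalities in $L^p(\Omega)$. {\em Math. Z.} {\bf 255} (2007) 877--896; arXiv:math/0604291.

\bibitem[BFT]{BFT} Barbatis G., Filippas S. and Tertikas A. Series expansion for $L^p$ Hardy inequalities. {\em Indiana Univ. Math. J.} {\bf 52} (2003) 171--190.

\bibitem[BT]{BT} Barbatis G. and Tertikas A. On a class of Rellich inequalities. {\em J. Comput. Appl. Math.} {\bf 194} (2006) 156--172.

\bibitem[BV]{BV} Brezis H. and V\'azquez J.L. Blow-up solutions of some nonlinear elliptic problems. {\em Rev. Mat. Univ. Complut. Madrid} {\bf 10} (1997) 443--469.

\bibitem[DH]{DH} Davies E.B. and Hinz A.M. Explicit constants for Rellich inequalities in $L_p(\Omega)$. {\em Math. Z.} {\bf 227} (1998) 511--523.

\bibitem[FK]{FK} Farkas C. and Kaj\'ant\'o S. Higher-order Sobolev and Rellich inequalities via iterated Talenti's principle. arXiv:2509.19198.

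\bibitem[FT]{FT} Filippas S. and Tertikas A. Optimizing improved Hardy inequalities. {\em J. Funct. Anal.} {\bf 192} (2002) 186--233.

\bibitem[GGM]{GGM} Gazzola F., Grunau H.-C. and Mitidieri E. Hardy inequalities with optimal constants and remainder terms. {\em Trans. Amer. Math. Soc.} {\bf 356} (2004) 2149--2168.

\bibitem[GM]{GM} Ghoussoub N. and Moradifam A. Bessel potentials and optimal Hardy and Hardy-Rellich inequalities. arXiv:0709.1954.

\bibitem[GP]{GP} Gkikas K.T. and Psaradakis G. Optimal non-homogeneous improvements for the series expansion of Hardy's inequality. arXiv:1805.10935.

\bibitem[H]{H} Hille E. Non-oscillation theorems. {\em Trans. Amer. Math. Soc.} {\bf 64} (1948) 234--252.

\bibitem[KY]{KY} Kombe I. and Yener A. Weighted Rellich type inequalities related to Baouendi-Grushin operators. {\em Proc. Amer. Math. Soc.} {\bf 145} (2017).

\bibitem[MNSS]{MNSS} Metafune G., Negro L., Sobajima M. and Spina C. Rellich inequalities in bounded domains. arXiv:1907.10341.

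\bibitem[N]{N} Nguyen V.H. Sharp Hardy and Rellich type inequalities on Cartan-Hadamard manifolds and their improvements. arXiv:1708.09306.

\bibitem[SYZ]{SYZ} Shaimerdenov Y., Yessirkegenov N. and Zhangirbayev A. Sharp remainder formulae for general weighted Hardy and Rellich type inequalities for $1<p<\infty$. arXiv:2603.02381.

\bibitem[TZ]{TZ} Tertikas A. and Zographopoulos N.B. Best constants in the Hardy-Rellich inequalities and related improvements. {\em Adv. Math.} {\bf 209} (2007) 407--459.

\end{thebibliography}

\end{document}
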